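# A short proof of the Bañuelos–Bogdan theorem on stable processes in parabola-shaped regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Bogdan found the critical exponent $p_0$ of integrability of the exit time $\tau$ of the isotropic $\alpha$-stable process from a parabola-shaped region. We give a short proof that uses neither potential theory nor spectral theory. For the difficult direction, we observe the process only at the times $1,3,7,15,\dots$ and apply the pigeonhole principle to its increments. The argument gives the exact order of the tail, $\mathbf P_x(\tau>t)\asymp t^{-p_0}$.

## 1. Introduction

Let $d\ge2$, $0<\alpha<2$ and $0<\beta<1$. Write points of $\mathbb R^d$ as $y=(y_1,\tilde y)$ with $\tilde y\in\mathbb R^{d-1}$. Let $X$ be the isotropic $\alpha$-stable Lévy process in $\mathbb R^d$, with càdlàg paths and $\mathbf E_0e^{i\theta\cdot X_t}=e^{-t|\theta|^\alpha}$. Put

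$$
D=\{y:\ y_1>0,\ |\tilde y|<y_1^\beta\},\qquad 
\tau=\inf\{t\ge0: X_t\notin D\},\qquad 
p_0=\frac{(d-1)(1-\beta)+\alpha}{\alpha\beta}.
$$

Note that $p_0>1$.

**Theorem.** *For every $x\in D$ there are constants $0<c\le C<\infty$ such that*

$$
c\,t^{-p_0}\le \mathbf P_x(\tau>t)\le C\,t^{-p_0},\qquad t\ge1. \tag{1}
$$

*Consequently, for every $x\in D$ and $p\ge0$, we have $\mathbf E_x\tau^p<\infty$ if and only if $p<p_0$.*

The second assertion is the main theorem of Bañuelos and Bogdan [1]. It is trivial for $p=0$. For $p>0$, including the critical case $p=p_0$, it follows from (1) and the identity $\mathbf E_x\tau^p=\int_0^\infty pt^{p-1}\mathbf P_x(\tau>t)\,dt$.

### Previous work

The difficult part is finiteness for $p<p_0$. The proof in [1] has three stages.

1. It quotes an estimate of Burdzy and Kulczycki [3] for the exit distribution from a half-infinite cylinder, and deals with the boundary singularity in that estimate.
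2. By induction over spatial scales, it derives a sharp bound for the harmonic measure of truncations of $D$.
3. It combines this bound with a principal-eigenvalue estimate for the exit time from a cylinder.

The outcome is $\mathbf P_x(\tau>t)=O(t^{-p_0+\varepsilon})$ for each $\varepsilon>0$.

Méndez-Hernández [7] extended the theorem to regions $\{y_1>0,\ |\tilde y|<\phi(y_1)\}$ with $\phi$ concave. He obtained upper and lower bounds for the survival probability that are asymptotically sharp under mild assumptions on $\phi$. His approach also rests on estimates of harmonic measure.

These are the two proofs I know of. Later related work concerns other regimes. Chen, Kim and Wang [4] treat horns that narrow at infinity. Mariano and Wang [6] and Kwaśnicki, Mariano, Panzo and Wang [5] study the exponential decay rate of survival probabilities, which is zero for $D$.

### What is new

The contribution is the proof of the upper bound in Section 3. It replaces the three stages above by a pigeonhole argument and a scalar recursion. Its only inputs are the independence of increments at deterministic times and two elementary bounds on the law of $X_t$, both proved in Section 2. It uses no exit distribution, eigenvalue, generator or strong Markov property. It also removes the $\varepsilon$ from the bound in [1], although in view of [7] I claim novelty for the method rather than for the tail estimate.

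Two ideas come from [1]: splitting $D$ into a part contained in a cylinder and a distant remainder, and obtaining the lower bound from one long jump. In Section 4 that jump is read off from the Lévy measure, so the Poisson kernel of the ball is not needed either. The weighted pigeonhole principle is a familiar device from chaining arguments and from the study of heavy-tailed sums.

## 2. Standard facts

Fix $x\in D$ and write $\mathbf P=\mathbf P_x$. Constants depend only on $d,\alpha,\beta,x$, and $c,C$ may change from line to line. We use the textbook properties of $X$ found in [8]. In particular, its Lévy measure is a constant multiple of $|z|^{-d-\alpha}dz$, and under $\mathbf P_0$ the processes $(X_{tv})_{v\ge0}$ and $(t^{1/\alpha}X_v)_{v\ge 0}$ have the same law.

Let $g_t$ be the density of $X_t$ under $\mathbf P_0$. For $t,r>0$ we have

$$
g_t(z)\le C\,t\,|z|^{-d-\alpha},\qquad z\ne0, \tag{2}
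$$

$$
\mathbf P_0(|a+\tilde X_t|<r)\le C\,(rt^{-1/\alpha})^{d-1},\qquad a\in\mathbb R^{d-1}. \tag{3}
$$

Both bounds are classical (see [2] for the first), and the proofs are short.

For (3), note that $\tilde X_t$ has characteristic function $e^{-t|\theta|^\alpha}$ on $\mathbb R^{d-1}$. By Fourier inversion, its density is at most $Ct^{-(d-1)/\alpha}$.

For (2), let $S$ be the positive stable variable with $\mathbf Ee^{-\lambda S}=e^{-t\lambda^{\alpha/2}}$. Comparing characteristic functions shows that $X_t$ has the law of $\sqrt{2S}$ times an independent standard Gaussian vector. We have $(4\pi v)^{-d/2}e^{-1/(4v)}\le C(1-e^{-v})$ for all $v>0$. Taking $v=S/|z|^2$ gives

$$
g_t(z)=\mathbf E\big[(4\pi S)^{-d/2}e^{-|z|^2/(4S)}\big]
\le C|z|^{-d}\big(1-e^{-t|z|^{-\alpha}}\big)\le Ct|z|^{-d-\alpha}.
$$

## 3. The upper bound

For $k\ge0$ put

$$
t_k=2^k-1,\qquad u_k=\mathbf P(\tau>t_k),\qquad \xi_k=X_{t_{k+1}}-X_{t_k},\qquad w_k=\frac1{(k+1)(k+2)}.
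$$

Thus $\xi_k$ has density $g_{2^k}$, and $\sum_{k\ge0} w_k=1$.

The following lemma expresses a simple idea. To travel far, the process must make a large increment, and it must survive until that increment begins.

**Lemma.** *For every $n\ge0$ and every Borel set $A\subset\mathbb R^d$,*

$$
\mathbf P(\tau>t_n,\ X_{t_{n+1}}\in A)\le C\int_A\frac{dy}{|y-x|^{d+\alpha}}\ \sum_{k=0}^n 2^kw_k^{-d-\alpha}u_k. \tag{4}
$$

*Proof.* Let $Y=X_{t_{n+1}}$. Since $Y-x=\xi_0+\dots+\xi_n$ and $w_0+\dots+w_n\le1$, there is some $k\le n$ with $|\xi_k|\ge w_k|Y-x|$. Hence the left side of (4) is at most

$$
\sum_{k=0}^n\mathbf P\big(\tau>t_k,\ Y\in A,\ |\xi_k|\ge w_k|Y-x|\big).
$$

Fix $k$ and put $Z=Y-\xi_k$. The pair $(\mathbf 1_{\{\tau>t_k\}},Z)$ is determined by the path up to time $t_k$ and the increments after time $t_{k+1}$, so it is independent of $\xi_k$. The $k$th term therefore equals

$$
\mathbf E\Big[\mathbf 1_{\{\tau>t_k\}}\int_A g_{2^k}(y-Z)\,\mathbf 1_{\{|y-Z|\ge w_k|y-x|\}}\,dy\Big].
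$$

By (2), the integrand of the inner integral is at most $C2^k(w_k|y-x|)^{-d-\alpha}$. This proves (4). $\square$

**Proof of the upper bound in (1).** Let $A_r=\{y\in D:|\tilde y|\ge r\}$, and suppose that $r\ge(2x_1)^\beta$. Every $y\in A_r$ satisfies $y_1>r^{1/\beta}\ge2x_1$, and hence $|y-x|\ge y_1/2$. Integrating over the cross-sections of $D$ gives

$$
\int_{A_r}\frac{dy}{|y-x|^{d+\alpha}}\le C\int_{r^{1/\beta}}^\infty y_1^{\beta(d-1)-d-\alpha}\,dy_1= C' r^{-\alpha p_0}. \tag{5}
$$

If $\tau>t_{n+1}$, then $\tau>t_n$ and $X_{t_{n+1}}\in D$. Therefore

$$
u_{n+1}\le \mathbf P\big(\tau>t_n,\ |\tilde X_{t_{n+1}}|<r\big)+\mathbf P\big(\tau>t_n,\ X_{t_{n+1}}\in A_r\big).
$$

Take $r=\eta\,2^{n/\alpha}$. By (3) and the independence of $\xi_n$ from the path up to time $t_n$, the first term is at most $C\eta^{d-1}u_n$. Fix $\eta>0$ so small that $C\eta^{d-1}\le2^{-p_0-1}$. Bounding the second term by (4) and (5), we obtain a constant $K$ such that, for all large $n$,

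$$
u_{n+1}\le 2^{-p_0-1}u_n+K\,2^{-(n+1)p_0}\sum_{k=0}^n2^kw_k^{-d-\alpha}u_k .
$$

In terms of $b_n=2^{np_0}u_n$, this reads

$$
b_{n+1}\le\tfrac12b_n+\sum_{k=0}^n\varepsilon_kb_k,\qquad\text{where }\ \varepsilon_k=K\,2^{-k(p_0-1)}w_k^{-d-\alpha}. \tag{6}
$$

Since $p_0>1$ and $1/w_k$ grows polynomially, $\sum_k\varepsilon_k<\infty$. Choose $N$ such that (6) holds for all $n\ge N$ and $\sum_{k>N}\varepsilon_k\le\frac14$. Then choose $M\ge\max(b_0,\dots,b_N)$ such that $\sum_{k\le N}\varepsilon_kb_k\le M/4$.

If $n\ge N$ and $b_0,\dots,b_n\le M$, then (6) gives

$$
b_{n+1}\le \frac M2+\frac M4+\frac M4=M.
$$

Hence $b_n\le M$ for all $n$. Given $t\ge1$, choose $n$ with $t_n\le t<t_{n+1}$. Then

$$
\mathbf P(\tau>t)\le u_n\le M2^{-np_0}\le 2^{p_0}M\,t^{-p_0}.\qquad\square
$$

## 4. The lower bound

By the Lévy–Itô decomposition, $X$ is the sum of the compound Poisson process of its jumps of length greater than $1$ and an independent Lévy process $X'$ started at $x$. Let $T$ and $J$ be the time and the value of the first such jump. Then $X'$, $T$ and $J$ are independent, $T$ is exponential, and $J$ has density $c|z|^{-d-\alpha}\mathbf 1_{\{|z|>1\}}$.

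Choose $L>0$ with $\mathbf P_0(\sup_{v\le1}|X_v|\le L)\ge\frac12$. For $t\ge1$, consider the events

$$
G=\{X'_v\in D\cap B(x,1)\text{ for all }v\le T\},\qquad 
H=\Big\{\sup_{0\le v\le t}|X_{T+v}-X_T|\le Lt^{1/\alpha}\Big\}.
$$

The event $G$ does not depend on $t$. It has positive probability, because $X'$ stays in the open set $D\cap B(x,1)$ for a positive time and $T$ is an independent exponential variable. By the strong Markov property at $T$ and scaling, $H$ is independent of $(G,J)$ and $\mathbf P(H)\ge\frac12$. Thus $G$, $J$ and $H$ are independent.

Put

$$
r=(|x|+1+L)\,t^{1/\alpha},\qquad s=(2r)^{1/\beta},\qquad Q=\{z:\ 2s<z_1<3s,\ |\tilde z|<r\}.
$$

Note that $s\ge r\ge1$. If $z\in Q$ and $|y-z|\le r$, then $y_1>s$ and $|\tilde y|<2r=s^\beta$, so $y\in D$.

Suppose that $G$ and $H$ occur and that $J\in Q$. Before time $T$, the process $X$ agrees with $X'$ and so lies in $D$. For $0\le v\le t$,

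$$
|X_{T+v}-J|\le|X'_T|+|X_{T+v}-X_T|\le r,
$$

so $X_{T+v}\in D$. Hence $\tau>t$. Since $1<|z|<4s$ on $Q$, we conclude that

$$
\mathbf P(\tau>t)\ge\tfrac12\,\mathbf P(G)\,\mathbf P(J\in Q)\ge c\,s\,r^{d-1}s^{-d-\alpha}=c'\,r^{-\alpha p_0}=c''\,t^{-p_0}.
$$

This completes the proof of the Theorem. $\square$

**Remark.** The shape of $D$ enters Section 3 only through (5). The same proof therefore applies to any open set $U\ni x$, with no convexity or boundary regularity. If, for some $q>1$,

$$
\int_{U\cap\{|\tilde y|\ge r\}}|y-x|^{-d-\alpha}\,dy=O(r^{-\alpha q})\qquad(r\to\infty),
$$

then the exit time from $U$ satisfies $\mathbf P_x(\tau_U>t)=O(t^{-q})$ as $t\to\infty$.
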